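\documentclass[reqno]{amsart}
\usepackage{enumerate,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{result}[thm]{Result}
\numberwithin{equation}{section}
\newcommand{\rl}{\mathbb{R}}
\newcommand{\cx}{\mathbb{C}}
\newcommand{\Hb}{\overline{\mathbb{H}}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\la}{\lessapprox}
\newcommand{\ga}{\gtrapprox}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\rr}{\mathbf{r}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Loss of derivatives on symmetric products]{The loss of derivatives in the $\dbar$-problem on symmetric products of planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
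\begin{abstract}
On the $n$-fold symmetric product of a smoothly bounded planar domain, we determine up to an additive constant how many derivatives of the datum are needed to solve the $\dbar$-equation with $k$ derivatives up to the boundary. The answer is $k\max(1,n/3)$. Thus the loss of derivatives is bounded in $k$ precisely when $n\le3$. We also show that global regularity holds with no assumption on the boundary of the planar domain.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Symmetric products}
Let $n\ge2$. To a point $s\in\cx^n$ we attach the polynomial
\[Q_s(t)=t^n-s_1t^{n-1}+\dots+(-1)^ns_n,\]
whose zeros, repeated according to multiplicity, we call the \emph{roots} of $s$. The \emph{symmetric product} $\Sigma^nE$ of a set $E\subset\cx$ consists of the points all of whose roots lie in $E$. Throughout, $U$ is a bounded open subset of $\cx$, and
\[\Omega=\Sigma^nU,\qquad \Gamma=\overline\Omega=\Sigma^n\overline U.\]
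When $U$ is the unit disc, $\Omega$ is the symmetrized polydisc. The set $\Omega$ is pseudoconvex, but its boundary fails to be Lipschitz even for smooth $U$ (see \cite{cg}).

Let $\mathcal C^r(\Gamma)$ be the space of restrictions to $\Omega$ of functions on $\cx^n$ with bounded continuous derivatives up to order $r$, with the quotient norm. Let $\mathcal C^r_{0,q}(\Gamma)$ be the corresponding space of $(0,q)$-forms. By a \emph{solution operator from $\mathcal C^r$ to $\mathcal C^k$} we mean a bounded linear map which assigns to each $\dbar$-closed $f\in\mathcal C^r_{0,q}(\Gamma)$, $1\le q\le n$, a form $u\in\mathcal C^k_{0,q-1}(\Gamma)$ with $\dbar u=f$ in $\Omega$. Forms of type $(p,q)$ can be treated coefficientwise.

\subsection{Main results}
Chakrabarti and Gorai \cite[Theorem 1.1]{cg} proved that the $\dbar$-problem is \emph{globally regular} on $\Omega$ when $U$ has smooth boundary: data which are $\mathcal C^\infty$ up to the boundary have solutions of the same kind. Their theorem does not say how many derivatives are lost. Our main result gives the exact rate.

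\begin{thm}\label{thm-main}
Let $U\Subset\cx$ be a domain with $\mathcal C^\infty$ boundary, let $k\ge1$ and $r\ge0$ be integers, and put
\[\nu=\max(1,n/3).\]
\begin{enumerate}[(a)]
\item If $r\ge\nu(k+2n)$, there is a solution operator from $\mathcal C^r$ to $\mathcal C^k$ on $\Sigma^nU$.
\item If the equation $\dbar u=f$ has a solution $u\in\mathcal C^k(\Gamma)$ for every $\dbar$-closed $f\in\mathcal C^r_{0,1}(\Gamma)$, then $r\ge\nu k-1$.
\end{enumerate}
\end{thm}

So on the symmetrized bidisc and tridisc one loses a fixed number of derivatives. For $n\ge4$, no choice of solutions, linear or not, has this property. We do not determine the best additive constant, and part (b) concerns only forms of degree one.

The number $3$ arises as follows. Near a boundary point where all roots coincide, we may regard $U$ as the upper half-plane and use the power sums $p_1,\dots,p_n$ of the roots as coordinates. If the roots have size $\lambda$, then $p_j$ has size $\lambda^j$. On $\Gamma$ we have the pseudoconcave constraint $\Im p_3\ge-(\Im p_1)^3$. For $n\ge4$ it produces data varying on the scale $\lambda^3$ whose solutions must vary on the scale $\lambda^n$. Part (a) shows that nothing worse happens.

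On the way we remove the smoothness hypothesis from the theorem of \cite{cg}, at the price of a larger rate.

\begin{thm}\label{thm-general}
For every bounded open set $U\subset\cx$, the $\dbar$-problem is globally regular on $\Sigma^nU$. There is a solution operator from $\mathcal C^r$ to $\mathcal C^k$ whenever $k\ge1$ and $r\ge n(k+2n)$.
\end{thm}

\subsection{General remarks}
The proof in \cite{cg} rests on work of Dufresnoy \cite{duf} and of Chaumat and Chollet \cite{cc}. That work applies to compact sets whose $\epsilon$-neighborhoods contain pseudoconvex sets which in turn contain $c\epsilon^\theta$-neighborhoods. Symmetric products of the $\epsilon$-neighborhoods of $U$ give $\theta=n$. Theorem~\ref{thm-general} is close in spirit to \cite{duf,cc}, and its proof is short. The rate in Theorem~\ref{thm-main} needs a finer study of $\Gamma$.

Later work on regularity on symmetric products has dealt with Cauchy-type integrals and proper maps \cite{ccgl} and with the Bergman projection \cite{cjy,hw}. We know of no earlier determination of the loss for $\dbar$. On cartesian products of smooth planar domains, by contrast, $(0,1)$-forms admit uniform estimates \cite{yuan} and Sobolev estimates without loss \cite{zhang}.

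Several tools below are classical. Integrating $\dbar$ of an extension of the datum over the exterior of the domain is the method of Lieb and Range \cite{lr}, also used in \cite{cc}. Holomorphic weight factors in such formulas go back to Berndtsson and Andersson \cite{ba}. The concentrated test forms in part (b) are modeled on H\"ormander's nonsolvability argument \cite{hor}.

In Section~\ref{sec-formula} we reduce the $\dbar$-problem to a division problem at points outside $\Gamma$, and prove Theorem~\ref{thm-general}. Section~\ref{sec-local} develops the constraints on the roots of a point at which the division problem has no good solution. Section~\ref{sec-a} shows that there is no such point close to $\Gamma$, which gives part (a). Part (b) is proved in Section~\ref{sec-b}, independently of Sections~\ref{sec-local} and~\ref{sec-a}.

We write $\langle a,b\rangle=\sum a_jb_j$ and $d(\zeta)=\dist(\zeta,\Gamma)$. The open $\delta$-neighborhood of a set $R$ is $R(\delta)$, and $\Hb$ is the closed upper half-plane. We fix a smooth function $\vartheta:\rl\to[0,1]$ equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$. The constants $C,c>0$ may change from line to line.

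\section{An integral formula}\label{sec-formula}
\subsection{Reduction to a division problem}
Let $b=|\zeta-s|^{-2}\sum(\bar\zeta_j-\bar s_j)d\zeta_j$. We identify a $\cx^n$-valued map $h(\zeta,s)$ with the form $\sum h_jd\zeta_j$. Let $\mathcal B_q$ and $\mathcal K_q$ be the parts of degree $q$ in $d\bar s$ of
\[(2\pi i)^{-n}\,b\wedge(\dbar_{\zeta,s}b)^{n-1}\quad\text{and}\quad(2\pi i)^{-n}\sum_{j+l=n-2}b\wedge h\wedge(\dbar_{\zeta,s}b)^j\wedge(\dbar_\zeta h)^l.\]

\begin{result}[Koppelman; see {\cite[Section 11.1]{cs}}]\label{res-kop}
Let $q\ge1$. With signs depending only on $n$ and $q$, every compactly supported $(0,q)$-form $F$ of class $\mathcal C^1$ satisfies
\[F=\pm\dbar\int F\wedge\mathcal B_{q-1}\pm\int\dbar F\wedge\mathcal B_q.\]
On an open set where $h$ is smooth, is holomorphic in $s$, and satisfies $\langle h,\zeta-s\rangle=1$, we have $\mathcal B_q=\pm\dbar_\zeta\mathcal K_q\pm\dbar_s\mathcal K_{q-1}$.
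\end{result}

\begin{prop}\label{prop-formula}
Let $\sigma\ge1$ and $k\ge1$. Suppose that for each $\zeta$ with $0<d(\zeta)\le1$ there is a map $h_\zeta\in\mathcal C^k(\cx^n,\cx^n)$, holomorphic in $\Omega$, such that
\begin{equation}\label{eq-division}
\langle h_\zeta(s),\zeta-s\rangle=1\ \text{ on }\Omega,\qquad \|h_\zeta\|_{\mathcal C^j(\cx^n)}\le Cd(\zeta)^{-\sigma(j+1)}\quad(0\le j\le k).
\end{equation}
Then there is a solution operator from $\mathcal C^r$ to $\mathcal C^k$ for $r\ge\sigma(k+2n-2)+1$. If the $h_\zeta$ are smooth and the bounds hold for every $j$, with $C=C_j$, then the $\dbar$-problem is globally regular.
\end{prop}
\begin{proof}
Subdivide Whitney cubes to obtain a partition of unity $\{\chi_i\}$ on $\{0<d\le\frac12\}$, with bounded overlap and $|\nabla\chi_i|\le Cd^{-\sigma}$, and points $\zeta_i$ such that on $\supp\chi_i$ the function $d$ is comparable to $d(\zeta_i)$ and $|\zeta-\zeta_i|\sup|h_{\zeta_i}|\le\frac12$. Set
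\[h(\zeta,s)=\sum_i\frac{\chi_i(\zeta)h_{\zeta_i}(s)}{1+\langle h_{\zeta_i}(s),\zeta-\zeta_i\rangle}.\]
For $s\in\Omega$ this is holomorphic in $s$, and $\langle h,\zeta-s\rangle=1$. The $s$-derivatives of order $j\le k$ of $h$ and of $\dbar_\zeta h$ are bounded by $Cd^{-\sigma(j+1)}$ and $Cd^{-\sigma(j+2)}$ respectively. Multiply $\mathcal K_q$ by $\vartheta(|\zeta-s|/d(\zeta))$, which does not change it for $s\in\Omega$. Its $s$-derivatives of order $j\le k$ are then at most $Cd(\zeta)^{-\sigma(j+2n-2)}$ for all $s\in\cx^n$.

Given a closed $f$, Whitney's theorem provides an extension $F\in\mathcal C^r_{0,q}(\cx^n)$, supported in $\Gamma(\frac12)$, which depends linearly and boundedly on $f$. All derivatives of $\dbar F$ of order at most $r-1$ vanish on $\Gamma$, so $|\dbar F|\le C\|f\|_{\mathcal C^r}\,d^{\,r-1}$. Hence
\[u=\pm\int F\wedge\mathcal B_{q-1}\pm\int_{\cx^n\setminus\Gamma}\dbar F\wedge\mathcal K_{q-1}\]
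satisfies $\|u\|_{\mathcal C^k}\le C\|f\|_{\mathcal C^r}$.

By Result~\ref{res-kop}, $\dbar u=f$ in $\Omega$ for the right signs, provided that $\int\dbar F\wedge\dbar_\zeta\mathcal K_q=0$. To see this, insert a cutoff which rises from $0$ to $1$ on $\{\eta\le d\le2\eta\}$ and apply Stokes' theorem. The error is at most $C\eta^{r-2-\sigma(2n-2)}\operatorname{vol}\{\eta\le d\le2\eta\}$, which tends to $0$ with $\eta$. For the last assertion, use a $\mathcal C^\infty$ extension $F$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-general}}\label{sec-general}
Let $0<d=d(\zeta)\le1$. Moving each root of $\zeta$ to a nearest point of $\overline U$ gives a point of $\Gamma$, so some root $t$ has $\dist(t,\overline U)\ge cd$. Then $|Q_s(t)|\ge(cd)^n$ for $s\in\Gamma$. Also $Q_s(t)=Q_s(t)-Q_\zeta(t)=\langle a,\zeta-s\rangle$, where the vector $a$ is bounded and independent of $s$. The map
\[h_\zeta(s)=\vartheta\bigl(|Q_s(t)|/(cd)^n\bigr)\,a/Q_s(t)\]
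satisfies \eqref{eq-division} with $\sigma=n$ for every $j$. Now apply Proposition~\ref{prop-formula}.\qed

\subsection{Reduction to circular domains}
A \emph{circular} domain is one bounded by finitely many disjoint circles. By the theorems of Koebe and Kellogg, a bounded domain with $\mathcal C^\infty$ boundary is conformally equivalent to a bounded circular domain, by a map which is a $\mathcal C^\infty$ diffeomorphism of the closures. We use the following fact from \cite{cg}, and include a proof for completeness.

\begin{lem}
Let $U$ have $\mathcal C^\infty$ boundary, and let $\varphi\in\mathcal C^\infty(\overline U)$ be holomorphic in $U$. The map on $\Omega$ obtained by applying $\varphi$ to the roots is holomorphic, and extends to a $\mathcal C^\infty$ map on $\cx^n$.
\end{lem}
\begin{proof}
By Newton's identities, applied to the powers of $\varphi$, it suffices to treat $\sum\varphi(z_i)$, where the $z_i$ are the roots of $s$. Extend $\varphi$ smoothly with compact support. For $s\in\Omega$ the Cauchy--Pompeiu formula gives
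\[\sum_i\varphi(z_i)=-\frac1\pi\int_{\cx\setminus\overline U}\frac{\partial\varphi}{\partial\bar t}\,\frac{Q_s'(t)}{Q_s(t)}\,\vartheta\Bigl(\frac{|Q_s(t)|}{\dist(t,\overline U)^n}\Bigr)dA(t),\]
since the last factor equals $1$. As $\partial\varphi/\partial\bar t$ vanishes to infinite order on $\overline U$, the right side is smooth on $\cx^n$ and holomorphic in $\Omega$.
\end{proof}

Apply this to the conformal map and its inverse, and pull back forms. It follows that it is enough to prove Theorem~\ref{thm-main} for circular $U$, which we assume from now on. Each boundary point then has a \emph{M\"obius coordinate} $x$, vanishing at that point, in which $\overline U$ is contained in $\Hb\cup\{\infty\}$ and coincides with $\Hb$ on a disc $|x|\le c_0$.

\section{Localization of the roots}\label{sec-local}
This section and the next prove the following.

\begin{prop}\label{prop-key}
The hypothesis \eqref{eq-division} holds for all $\sigma>\nu$ and $k\ge1$.
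\end{prop}

\subsection{Conventions}
Suppose that the proposition is false. In view of Section~\ref{sec-general}, there is then a sequence of points $\zeta$, with $d=d(\zeta)\to0$, at none of which \eqref{eq-division} can be solved with $C=1$. We shall find points of $\Gamma$ at distance less than $d$ from $\zeta$.

All objects below depend on the index of the sequence, which we suppress. Fix a free ultrafilter on the indices. Each assertion is understood to hold on a set of indices belonging to it. In particular, finite combinatorial data may be taken independent of the index. For real $x$ and $y>0$ we write
\[x\la y\ \text{ if }x\le d^{-\epsilon}y\text{ for every }\epsilon>0,\qquad x\ll y\ \text{ if }x\le d^{\epsilon}y\text{ for some }\epsilon>0.\]
For positive $x,y$, either $x\ll y$ or $y\la x$. We write $x\approx y$ if $x\la y\la x$, and $\Ot(y)$ for a quantity of modulus $\la y$. Estimates on a set are uniform on that set.

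Since $\sigma>\nu$, we can choose positive powers $\ell$ and $\delta$ of $d$ with
\begin{equation}\label{eq-scales}
V:=\ell^3\ll d,\qquad d^\sigma\ll\delta\ll\ell^{3\nu}.
\end{equation}
Note that $3\nu=\max(n,3)$. Let $L=\lceil(\log d)^2\rceil$, so that $L\approx1$ and $2^{-L}\le d^N$ for every $N$.

\subsection{Carriers}
A smooth function is \emph{negligible on a set} if each of its derivatives, including the one of order zero, is bounded there by $d^N$ for every $N$. A \emph{symbol} is a function $h\in\mathcal C^\infty(\cx^n)$ such that $\|h\|_{\mathcal C^j}\la\delta^{-j}$ for all $j$ and $\dbar h$ is negligible on $\Gamma$. A set $R\subset\Gamma$ is a \emph{carrier} if there are a symbol $W$, negligible on $\Gamma\setminus R$, and a vector $h$ of symbols, such that
\[1-W-\delta^{-1}\langle h,\zeta-s\rangle\quad\text{is negligible on }\Gamma.\]
Taking $W=1$ and $h=0$ shows that $\Gamma$ is a carrier.

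\begin{lem}\label{lem-empty}
The empty set is not a carrier.
\end{lem}
\begin{proof}
Otherwise $g=\delta^{-1}h$ satisfies $\|g\|_{\mathcal C^j}\la\delta^{-1-j}$, while $\dbar g$ and $1-\langle g,\zeta-s\rangle$ are negligible on $\Gamma$. By Taylor's formula they are negligible on $\Gamma(\delta^2)$. Using a cutoff, we see that their $\mathcal C^r(\Gamma)$ norms are at most $d^N$ for all $r$ and $N$.

Fix a large $N$. Theorem~\ref{thm-general} gives $v$ with $\dbar v=\dbar g$ in $\Omega$ and $\|v\|_{\mathcal C^k(\cx^n)}\le d^N$. On $\Omega$ we then have $\langle g-v,\zeta-s\rangle=1+e$, where $e$ has an extension with $\|e\|_{\mathcal C^k(\cx^n)}\le Cd^N$. By \eqref{eq-scales}, the map $(g-v)/(1+e)$ solves \eqref{eq-division} with $C=1$. This contradicts the choice of $\zeta$.
\end{proof}

Let $F$ be defined at $\zeta$ and holomorphic on $R(\delta)$. We say that $F$ has \emph{resolution $\eta$ on $R$} if, uniformly for $s'\in R\cup\{\zeta\}$,
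\[F(s)-F(s')=\langle H_{s'}(s),s-s'\rangle\ \text{ on }R(\delta),\quad\text{with }H_{s'}\text{ holomorphic and }\delta|H_{s'}|\ll\eta.\]
Then $F$ varies by $\ll\eta$ on each ball of radius $\delta$ centered in $R$. The property persists if $R$ is shrunk, or if $\eta$ is replaced by any $\eta'\ga\eta$.

\begin{lem}\label{lem-rules}
Let $F$ have resolution $\eta$ on a carrier $R$.
\begin{enumerate}[(a)]
\item We have $\inf_R|F-F(\zeta)|<\eta$.
\item If $\Im(F-F(\zeta))\ge-\eta$ on $R$, then $\{s\in R:|F(s)-F(\zeta)|\le4L\eta\}$ is a carrier.
\end{enumerate}
\end{lem}
\begin{proof}
Let $W,h$ be symbols associated with $R$. Suppose that $g$ and $H$ are holomorphic and $\Ot(1)$ on $R(\delta)$, and that $1-g=\delta^{-1}\langle H,\zeta-s\rangle$. Choose $\chi$ equal to $1$ on $R(\delta/4)$, supported in $R(\delta/2)$, with $\|\chi\|_{\mathcal C^j}\le C_j\delta^{-j}$. Then $W'=\chi gW$ and $h'=h+\chi WH$ are symbols, by Cauchy's estimates and because $W\dbar\chi$ is negligible on $\Gamma$. Moreover
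\[1-W'-\delta^{-1}\langle h',\zeta-s\rangle=1-W-\delta^{-1}\langle h,\zeta-s\rangle+(1-\chi)W\]
is negligible on $\Gamma$. So $R'\subset R$ is a carrier if $|g|\le2^{-L}$ on the $\delta$-neighborhood of $R\setminus R'$.

If (a) fails, take $g=0$ and $H=-\delta H_\zeta/(F-F(\zeta))$. This makes the empty set a carrier.

For (b), put $\xi=(F-F(\zeta))/\eta$ and $g=(1-i\xi/L)^{-L}$. On $R(\delta)$ we have $\Im\xi\ge-2$. On that half-plane, $g$ and $dg/d\xi$ are bounded independently of $L$, and hence so is $(1-g)/\xi$. Take $H=-\delta\eta^{-1}H_\zeta(1-g)/\xi$, and note that $|g|\le2^{-L}$ where $|\xi|\ge3L$.
\end{proof}

\begin{lem}\label{lem-contour}
Let $\ell\la\rho\la1$. Let $\gamma$ be a circle of radius $\approx\rho$, lying in a fixed bounded set, whose distance from the roots of all points of $R\cup\{\zeta\}$ is $\ga\rho$. For $\phi$ continuous on $\gamma$, the function $\int_\gamma\phi\,(Q_s'/Q_s)\,dt$ has resolution $(\ell/\rho)^3\sup|\phi|$ on $R$.
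\end{lem}
\begin{proof}
On $\gamma$ we have $|Q_{s'}|\ga\rho^n\gg\delta$ and $|Q'_{s'}/Q_{s'}|\la1/\rho$ for $s'\in R\cup\{\zeta\}$. Therefore $|Q_s|\ga\rho^n$ for $s\in R(\delta)$ as well. Since $Q_s-Q_{s'}$ is linear in $s-s'$, the identity
\[\frac{Q_s'}{Q_s}-\frac{Q'_{s'}}{Q_{s'}}=\frac{(Q_s-Q_{s'})'}{Q_s}-\frac{Q_s-Q_{s'}}{Q_s}\cdot\frac{Q'_{s'}}{Q_{s'}}\]
gives $|H_{s'}|\la\rho^{-n}\sup|\phi|$. Finally $\delta\rho^{-n}\ll(\ell/\rho)^{3\nu}\la(\ell/\rho)^3$.
\end{proof}

\subsection{Clusters}
Let $w_1,\dots,w_n$ be the roots of $\zeta$. Each lies within $\ell$ of $\overline U$. Otherwise $Q_s(w_i)$, which has resolution $\ell^n$, vanishes at $\zeta$ and has modulus at least $\ell^n$ on $\Gamma$, contrary to Lemma~\ref{lem-rules}(a). So the roots at distance $\approx1$ from the boundary of $U$ lie in $U$.

Divide the other roots into classes by the relation $|w_i-w_j|\ll1$. We call these classes the \emph{top clusters}. Each converges along the ultrafilter to a boundary point. When dealing with it and its subsets, we write all roots in a M\"obius coordinate $x$ at that point. Then $\Im w_i\ge-C\ell$ for the roots in the cluster.

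For a cluster $A$, let $t_A$ be the real part of one of its roots, and define its inner and outer radii by
\[\lambda_A=\ell+\max_{i\in A}|w_i-t_A|,\qquad\Lambda_A=\min\Bigl(c_0/2,\ \min_{i\notin A}|w_i-t_A|\Bigr).\]
For a top cluster, $\lambda_A\ll\Lambda_A\approx1$. If $\lambda_A\approx\ell$, we call $A$ a \emph{leaf}. Otherwise we call the roots in $A$ with $\Im w_i\approx\lambda_A$ its \emph{deep roots}. The remaining roots have $|\Im w_i|\ll\lambda_A$. We divide them by the relation $|w_i-w_j|\ll\lambda_A$ into new clusters, the \emph{children} of $A$. A child $B$ has $\lambda_B\ll\lambda_A$, so it is a proper subset of $A$, and $\Lambda_B\approx\lambda_A$. Repeating this construction gives a finite family of clusters, all satisfying $\ell\le\lambda_A\ll\Lambda_A$.

Let $w^A$ be the tuple of roots in $A$, and put $Y_A=\sum_{i\in A}\Im w_i$. We call $A$ \emph{heavy} if $Y_A\gg V/\Lambda_A^2$, and \emph{light} otherwise. For a tuple $z$ and a real center $t$, write $p_j(z)=\sum(z_i-t)^j$. A tuple $z\in\Hb^{|A|}$ \emph{approximates} $A$ if, with center $t_A$,
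\begin{equation}\label{eq-approx}
|p_j(z)-p_j(w^A)|\la V\Lambda_A^{j-3}\qquad(1\le j\le n).
\end{equation}
By the binomial theorem, any center $t_A+\Ot(\Lambda_A)$ gives the same condition. Also, \eqref{eq-approx} gives $|p_j(z)|\ll\Lambda_A^j$ with center $t_A$, so that $|z_i-t_A|\ll\Lambda_A$ for all $i$.

\begin{lem}\label{lem-clusters}
There is a carrier $R$ such that the following hold for every cluster $A$ and all $s\in R$.
\begin{enumerate}[(i)]
\item Exactly $|A|$ roots of $s$ lie in $|x-t_A|<L^4\lambda_A$, and no others lie in $|x-t_A|\le2L^{-4}\Lambda_A$. Denote them by $z^A(s)$. Their power sums $p_j^A(s)$ with center $t_A$ extend to functions of resolution $V\Lambda_A^{j-3}$ on $R$, with $p_j^A(\zeta)=p_j(w^A)$.
\item If $A$ is heavy, then $|p_1^A(s)-p_1^A(\zeta)|\la Y_A$ and $|\Im p_2^A(\zeta)|\la\lambda_AY_A+V/\Lambda_A$.
\item If $A$ is light, then $\Im p_1^A(s)\la V/\Lambda_A^2$, and both $z^A(s)$ and $\Re z^A(s)$ approximate $A$.
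\end{enumerate}
\end{lem}
\begin{proof}
We start from $\Gamma$ and shrink the carrier finitely many times. Let $\rho$ be either $L^4\lambda_A$ or $L^{-4}\Lambda_A$. Put $\xi=x-t_A$, and set
\[\phi=\frac{i\rho\xi}{(\xi+i\rho)^2},\qquad F(s)=i\sum_{l=1}^n\phi(z_l),\]
where the sum is over all roots of $s$. By the residue theorem, $F$ is a constant plus an integral as in Lemma~\ref{lem-contour} over $|\xi+i\rho|=\rho/2$. So $F$ has resolution $L^{-3}$.

On $\Hb$ we have $\Re(1/\phi)\ge2$, whence $\Im F\ge2\sum|\phi(z_l)|^2$ on $\Gamma$. Also $|F(\zeta)|\le CL^{-4}$, because every root of $\zeta$ has $|\xi|\le\lambda_A$ or $|\xi|\ge\Lambda_A$. By Lemma~\ref{lem-rules}(b) we may assume that $|F|\le5L^{-2}$ on the carrier. Since $|\phi|\ge2/9$ for $\rho/2\le|\xi|\le2\rho$, no root then lies in this annulus.

By Lemma~\ref{lem-contour}, the number of roots in $|\xi|<\rho$ now has resolution $L^{-2}$. It is an integer, so Lemma~\ref{lem-rules}(b) lets us assume that it equals $|A|$, its value at $\zeta$. Doing this for both values of $\rho$, and integrating $\xi^j$ over $|\xi|=L^{-4}\Lambda_A$, we obtain (i).

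Put $\widehat Y=\max(Y_A,V/\Lambda_A^2)$. Since $\Im p_1^A\ge0$ on the carrier, Lemma~\ref{lem-rules}(b) lets us assume that $|p_1^A-p_1^A(\zeta)|\la\widehat Y$. The imaginary parts of the points of $z^A(s)$ are then nonnegative and $\la\widehat Y$, so
\[|p_j^A(s)-p_j(\Re z^A(s))|\la\lambda_A^{j-1}\widehat Y.\]
In particular $|\Im p_j^A(s)|\la\lambda_A^{j-1}\widehat Y$. By Lemma~\ref{lem-rules}(a), $|\Im p_j^A(\zeta)|\la\lambda_A^{j-1}\widehat Y+V\Lambda_A^{j-3}$. This proves (ii). If $A$ is light, all these bounds are $\la V\Lambda_A^{j-3}$, and Lemma~\ref{lem-rules}(b) applied to $p_j^A$ gives (iii).
\end{proof}

We fix this carrier $R$. It is nonempty, so each light cluster $B$ has a \emph{real} approximation $\rr^B$, which we also fix. In particular
\begin{equation}\label{eq-light}
\Im p_j(w^B)=\Ot(V\Lambda_B^{j-3})\quad\text{for light $B$ and any center }t_B+\Ot(\Lambda_B).
\end{equation}

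\section{Proof of Theorem~\ref{thm-main}(a)}\label{sec-a}
\begin{prop}\label{prop-approx}
Every cluster has an approximation.
\end{prop}

Granting this, replace each top cluster by an approximation and keep the other roots. The new tuples tend to $x=0$, so we obtain a point of $\Gamma$. Near $0$, the coefficients of the corresponding factor of $Q_s$ are fixed holomorphic functions of the power sums in the coordinate $x$. Since $\Lambda_A\approx1$ for top clusters, this gives $d\la V$, contrary to \eqref{eq-scales}. So Proposition~\ref{prop-key} holds. If $r\ge\nu(k+2n)$, then $r\ge\sigma(k+2n-2)+1$ for $\sigma$ close to $\nu$, and Proposition~\ref{prop-formula} gives Theorem~\ref{thm-main}(a).

We prove Proposition~\ref{prop-approx} by induction on $|A|$. When we pass from the children of $A$ to $A$, the tolerance in \eqref{eq-approx} becomes stricter only for $j=1,2$. The task is therefore to correct two power sums.

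\subsection{Two ways of moving roots}
Let $\mu\ga\ell$, and take the center at $0$.

\emph{Pairs.} A pair $z_1,z_2$ is determined by $p_1$ and $D=2p_2-p_1^2=(z_1-z_2)^2$. It lies in $\Hb$ if and only if $|\Im\sqrt D|\le\Im p_1$. This condition is preserved when a positive number is added to $p_2$. If $Y=\Im p_1>0$, it is equivalent to
\begin{equation}\label{eq-pair}
\Re D+Y^2\ge(\Im D)^2/(4Y^2).
\end{equation}

Suppose that $|z_1|,|z_2|\la\mu$, and change $p_1$ by $\Ot(V/\mu^2)$ and $p_2$ by $\Ot(V/\mu)$. Then $p_j$, a weighted homogeneous polynomial in $p_1$ and $p_2$, changes by $\Ot(V\mu^{j-3})$. Since $D$ changes by $\Ot(V/\mu)$, the points move by $\Ot(\ell)$. If $|z_1-z_2|\approx\mu$, they move by only $\Ot(V/\mu^2)$.

\emph{Real tuples.} For a real tuple $\rr$ with mean $\bar\rr$, put $\var\rr=\sum(\rr_i-\bar\rr)^2$. Suppose that $|\rr_i|\la\mu$. Translate $\rr$ by $\Ot(V/\mu^2)$, and contract it towards its mean so that $\var\rr$ drops by $\Ot(V/\mu)$. Then $p_j$ again changes by $\Ot(V\mu^{j-3})$. Indeed, for $j\ge2$, contraction by a factor $\alpha\in[0,1]$ changes $\sum(\rr_i-\bar\rr)^j$ by $\Ot(\mu^{j-2}(1-\alpha^2)\var\rr)$.

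\subsection{Rich clusters}
Call a cluster \emph{rich} if its deep roots and heavy children number at least two in all. Suppose that $A$ contains a rich cluster $A_0$, possibly $A$ itself. Put $\mu=\lambda_{A_0}\gg\ell$, and take the center at $t_{A_0}$.

The set $A$ is the disjoint union of the deep roots of the clusters $A'$ with $A_0\subset A'\subset A$, and of those children of these clusters which do not contain $A_0$. Keep the deep roots, and replace these children by approximations, which exist by induction. The total errors are $\Ot(V/\mu^2)$ in $p_1$, $\Ot(V/\mu)$ in $p_2$, and $\Ot(V\Lambda_A^{j-3})$ in $p_j$ for $j\ge3$.

Since $A_0$ is rich, the new tuple contains two points, within $\Ot(\mu)$ of the center, of one of the following kinds. Either both are deep roots of $A_0$, or both have imaginary part $\gg V/\mu^2$ and their distance is $\approx\mu$. Move this pair so as to cancel the errors in $p_1$ and $p_2$. In either case the pair stays in $\Hb$, and the result approximates $A$.

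\subsection{The remaining case}
Suppose that $A$ contains no rich cluster. If $A$ is light, $\rr^A$ approximates it. If $A$ is heavy and $|A|=1$, then $w^A$ does. So assume that $|A|\ge2$ and $Y:=Y_A\gg V/\Lambda_A^2$. Put
\[x^*=Y^{-1}\sum_{i\in A}\Re w_i\,\Im w_i.\]

\emph{Step 1: the core.} Descend from $A$ as follows. Stop at a leaf or at a cluster with a deep root. Otherwise pass to the heavy child if there is one, and if not, to a child $A'$ with $t_{A'}$ nearest to $x^*$. Call the last cluster $I$, and call the children that were passed over \emph{outer}. The outer clusters are light, and together with $I$ they partition $A$. If $I$ has a deep root, it has only one, and its children are light.

If a cluster $A'$ in the descent is heavy, then \eqref{eq-light} and Lemma~\ref{lem-clusters}(ii) give
\[Y=Y_{A'}+\Ot(V/\Lambda_{A'}^2),\qquad Y|x^*-t_{A'}|\la\lambda_{A'}Y+V/\Lambda_{A'}.\]
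Hence $|x^*-t_{A'}|\ll\Lambda_{A'}$.

Translate so that $t_I=0$, and use $0$ as the center from now on. Then $|x^*|\la\Lambda_A$ and $Y\la\lambda_I$. For outer $B$ we have $|t_B|\approx\Lambda_B\ga\Lambda_I$. Whichever rule selected the sibling of $B$ in the descent,
\begin{equation}\label{eq-side}
t_B-x^*\text{ has the sign of }t_B,\qquad|t_B-x^*|\ga\Lambda_B.
\end{equation}
If $I\ne A$, some outer $B$ has $\Lambda_B\approx\Lambda_I$. Let $\theta_\pm$ be the largest of $V/\Lambda_A$ and the numbers $V/\Lambda_B$ for outer $B$ with $\pm t_B>0$. Thus $V/\Lambda_A\le\theta_\pm\la V/\Lambda_I$.

We seek an approximation close to one with a single nonreal point $a+iY$. Write
\[p_1(w^A)=c_1+iY,\qquad p_2(w^A)=c_2-Y^2+2iYx^*,\]
with $c_1,c_2$ real, and put $m=|I|-1$. Below, sums over $B$ run over the outer clusters. For $K\ge1$, let $\mathcal Q_K$ be the box of real vectors $u=(u_I,(u_B))$ with
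\[|u_I|\le K\lambda_I,\qquad|u_B-\bar\rr^B|\le KV/\Lambda_B^2.\]
Put $v_B=\max(0,\var\rr^B-KV/\Lambda_B)$, and define
\begin{align*}
a(u)&=c_1-mu_I-\sum|B|u_B,\\
E_K(u)&=a(u)^2+mu_I^2+\sum(|B|u_B^2+v_B)-c_2,\\
M_K(\tau)&=\min_{u\in\mathcal Q_K}\bigl[E_K(u)-2\tau(a(u)-x^*)\bigr]\qquad(\tau\in\rl).
\end{align*}
The function $M_K$ is nonincreasing in $K$, and $|a|\la K\lambda_I$ on $\mathcal Q_K$.

By Lemma~\ref{lem-clusters} we can fix $K_0\approx1$ with the following property for $K=K_0$. For all $s\in R$, the points of $z^I(s)$ have modulus at most $K\lambda_I$, and each $\Re z^B(s)$ has mean in the range of $u_B$ and $\var\Re z^B(s)\ge v_B$.

\emph{Step 2: a family of tests.} Let $\tau$ be any sequence of real numbers, and put $M=M_{K_0}(\tau)$. We claim that
\begin{equation}\label{eq-test}
YM\la\Theta:=\begin{cases}|\tau|\,\theta_{\sgn\tau}&\text{if }|\tau|\gg Y,\\ YV/\Lambda_I&\text{if }|\tau|\la Y.\end{cases}
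\end{equation}

Write $p_j$ for $p_j(z^A(s))$. With the new center these functions still have resolution $V\Lambda_A^{j-3}$. Set
\[T=p_1-c_1+\tau,\qquad\rho=|T(\zeta)|=|\tau+iY|.\]
On $R$ we have $|T-T(\zeta)|\la Y$ and $\Im T\ge0$. The function $-1/(T+i\rho L^{-2})$ has nonnegative imaginary part on $R$, and modulus at most $1/\rho$ at $\zeta$. It has resolution $1/\rho$, because $V/\Lambda_A^2\ll\rho$. By Lemma~\ref{lem-rules}(b) there is a carrier $R'\subset R$ on which $|T|\approx\rho$.

Now put
\[\gamma=c_2+\tau^2-2\tau x^*+M,\qquad G=\frac{p_2-\gamma}{T}-T.\]
By the definition of $M$, the number $\gamma$ is the minimum over $\mathcal Q_{K_0}$ of
\begin{equation}\label{eq-gamma}
(a(u)-\tau)^2+mu_I^2+\sum(|B|u_B^2+v_B).
\end{equation}

Let $s\in R'$. Write $z^A(s)=(x_l+iy_l)_l$ and $T(s)=\tau'+iY'$, so that $Y'=\sum y_l$. Give the index $0$ to a point of $z^I(s)$ with largest real part if $\tau'\ge0$, and with smallest real part otherwise. Then
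\begin{equation}\label{eq-onesided}
\tau'\sum y_l(x_l-x_0)\la|\tau'|\,\theta_{\sgn\tau'}\la\Theta.
\end{equation}
Indeed, only outer clusters with $\tau't_B>0$ contribute positive terms. By Lemma~\ref{lem-clusters}(iii), each of them contributes $\Ot(|\tau'|V/\Lambda_B)$. The second inequality holds because $\tau'=\tau+\Ot(Y)$.

Since $\Re p_2+Y'^2\ge\sum x_l^2$ and $\Im p_2=2\sum x_ly_l$, we have
\begin{align*}
-|T|^2\Im G&=Y'(\Re p_2+|T|^2-\gamma)-\tau'\Im p_2\\
&\ge Y'\Bigl[(x_0-\tau')^2+\sum_{l\ne0}x_l^2-\gamma\Bigr]-2\tau'\sum y_l(x_l-x_0).
\end{align*}
Let $u_B$ be the mean of $\Re z^B(s)$. Let $u_I$ be the mean of the $m$ numbers in $\Re z^I(s)$ other than $x_0$, or $0$ if $m=0$. Then $u\in\mathcal Q_{K_0}$ and $x_0-\tau'=a(u)-\tau$. Comparison with \eqref{eq-gamma} shows that the bracket is nonnegative. So \eqref{eq-onesided} gives $\Im G\la\Theta/\rho^2$ on $R'$.

On the other hand, direct computation gives
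\[G(\zeta)=2x^*-2\tau-M/T(\zeta),\qquad\Im G(\zeta)=YM/\rho^2.\]
Suppose that $YM\gg\Theta$. Then $\Phi=T\,(G-G(\zeta))$ vanishes at $\zeta$ and satisfies $|\Phi|\ga YM/\rho$ on $R'$. In terms of $\Delta_j=p_j-p_j(w^A)$,
\[\Phi=\Delta_2-\Delta_1^2-\bigl(2x^*+2iY-M/T(\zeta)\bigr)\Delta_1.\]
Hence $\Phi$ has resolution $V/\Lambda_A+(M/\rho)V/\Lambda_A^2$. This is $\ll YM/\rho$, because $V/\Lambda_A\la\Theta/\rho$ and $V/\Lambda_A^2\ll Y$. We have contradicted Lemma~\ref{lem-rules}(a), so \eqref{eq-test} holds.

\emph{Step 3: the choice of $u$.} We show that there is $K\approx1$ such that
\begin{equation}\label{eq-alltau}
M_K(\tau)\le K\bigl(|\tau|\,\theta_{\sgn\tau}/Y+V/\Lambda_A\bigr)\quad\text{for all }\tau\in\rl.
\end{equation}
By monotonicity in $K$, it suffices to prove this for $K=d^{-\epsilon}$, for each small fixed $\epsilon>0$. Suppose that a sequence $\tau$ violates it. By \eqref{eq-test} we must have $|\tau|\la Y$, $I\ne A$, and $M_{K_0}(\tau)\la V/\Lambda_I$.

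Start from a minimizer for $M_{K_0}(\tau)$, and choose an outer $B$ with $\Lambda_B\approx\Lambda_I$. Move $u_B$ towards $0$ by $\frac12KV/\Lambda_B^2$, which keeps $u$ in $\mathcal Q_K$. The derivative in $u_B$ of the expression being minimized is $2|B|(u_B-a+\tau)$. For small $\epsilon$ we have $|a|+|\tau|\ll\Lambda_I\approx|u_B|$ during the move. So the expression drops by an amount $\approx KV/\Lambda_I$, and $M_K(\tau)\le0$. This contradiction proves \eqref{eq-alltau}.

The function $E_K(u)-2\tau(a(u)-x^*)-K|\tau|\theta_{\sgn\tau}/Y$ is continuous, convex in $u$ and concave in $\tau$, and $\mathcal Q_K$ is compact and convex. By the minimax theorem and \eqref{eq-alltau}, there is $u\in\mathcal Q_K$ at which its supremum over $\tau$ is at most $KV/\Lambda_A$. With $a=a(u)$ and $E=E_K(u)$, this means that
\begin{equation}\label{eq-u}
E\le KV/\Lambda_A,\qquad-K\theta_+\le2Y(a-x^*)\le K\theta_-.
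\end{equation}

\emph{Step 4: the approximation.} Let $z$ be the following tuple. Its inner part $z'$ consists of $a+iY$ and $m$ copies of $u_I$. For each outer $B$ it also contains $\rr^B$, translated and contracted to have mean $u_B$ and $\var=v_B$. This part still approximates $B$. We have
\begin{equation}\label{eq-errors}
p_1(z)=p_1(w^A),\qquad p_2(z)-p_2(w^A)=E+2iY(a-x^*).
\end{equation}
Put $\mu=\Lambda_I$ if $|I|=1$, and $\mu=\lambda_I$ otherwise. We arrange, keeping \eqref{eq-u} and \eqref{eq-errors}, that
\begin{equation}\label{eq-inner}
|p_j(z')-p_j(w^I)|\la V\mu^{j-3}\qquad(1\le j\le n).
\end{equation}
If $|I|=1$, this follows from $a+iY=w^I+\Ot(V/\Lambda_I^2)$. If $I$ is a leaf with $|I|\ge2$, it holds because all the points involved are $\Ot(\ell)$.

Suppose finally that $|I|\ge2$ and that $I$ has a deep root $w$. By \eqref{eq-light},
\[Y=\Im w+\Ot(V/\mu^2)\approx\mu,\qquad Yx^*=\Re w\,\Im w+\Ot(V/\mu).\]
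Together with \eqref{eq-u} this gives $a+iY=w+\Ot(V/\mu^2)$. Let $\rr$ be the concatenation of the real approximations of the children of $I$. Then \eqref{eq-errors} gives
\[u_I=\bar\rr+\Ot(V/\mu^2),\qquad E=-\var\rr+\Ot(V/\mu).\]
Replace the $m$ copies of $u_I$ by $\rr$, translated to have mean $u_I$ and contracted to have $\var=\min(\var\rr,\max(0,-E))$. Add this last number to $E$. Then \eqref{eq-u} and \eqref{eq-errors} still hold. The contraction lowered $\var\rr$ by $\Ot(V/\mu)$, so \eqref{eq-inner} holds too.

In all cases, $z$ now satisfies \eqref{eq-approx} for $j\ne2$, and $|E|\la V/\mu$. Also, $z$ contains two points of modulus $\la\mu$. It remains to correct $p_2$.

Suppose that $a\le x^*$; the other case is symmetric. If $\theta_+=V/\Lambda_A$, then by \eqref{eq-u} the imaginary part of the error is already small enough. Otherwise $\theta_+=V/\Lambda_B$ for an outer $B$ with $t_B>0$. By \eqref{eq-side}, $z$ contains a real point $b>x^*$ with $b\approx\Lambda_B$. Add $2iY(x^*-a)=\Ot(V/\Lambda_B)$ to the second power sum of the pair $a+iY,\ b$, keeping the first fixed. The new pair has
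\[\Re D+Y^2=(b-a)^2,\qquad\Im D=2Y(2x^*-a-b).\]
As $a\le x^*\le b$, it lies in $\Hb$ by \eqref{eq-pair}. The two points have moved by $\Ot(\ell)$.

Lastly, if $E<0$, add $-E$ to the second power sum of a pair of points of modulus $\la\mu$. This pair also stays in $\Hb$. For $j\ge3$, the two moves change $p_j$ by $\Ot(V\Lambda_A^{j-3})$. The remaining error in $p_2$ is $\Ot(V/\Lambda_A)$. So the final tuple approximates $A$, and Proposition~\ref{prop-approx} is proved.\qed

\section{Proof of Theorem~\ref{thm-main}(b)}\label{sec-b}
There are closed forms with compact support in $\Omega$ which are of class $\mathcal C^r$ but not $\mathcal C^{r+1}$. Since $\dbar u\in\mathcal C^{k-1}$ when $u\in\mathcal C^k$, we get $r\ge k-1$. This settles the case $n\le3$.

Let $n\ge4$. By the open mapping theorem, the solutions can be chosen with $\|u\|_{\mathcal C^k}\le C\|f\|_{\mathcal C^r}$. We show that this forces $nk\le3r+2$.

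\subsection{The data}
Take a M\"obius coordinate $x$ at a boundary point of $U$. On the set of $s$ whose roots all lie in $|x|<c_0$, the power sums $p_1,\dots,p_n$ in this coordinate form a holomorphic chart. For small $\lambda>0$, put $L=(\log\lambda)^2$ and $P_j=p_j/\lambda^j$. Thus the $P_j$ are the power sums of the roots divided by $\lambda$, which we write as $x_l+iy_l$.

Fix distinct real numbers $t_1,\dots,t_{n-1}$, and let $P_j^0$ be the power sums of $(i,t_1,\dots,t_{n-1})$. Note that $P_2^0$ is real. Put $Y=\Im P_1$, $X=\Re P_2-P_2^0$, and
\[\Psi=-i(P_3+3P_1)-2+\tfrac12(P_2-P_2^0)^2.\]
On $\Gamma$ we have $y_l\ge0$, and hence
\[\Im P_3\ge3\sum x_l^2y_l-Y^3,\qquad(\Im P_2)^2\le4Y\sum x_l^2y_l.\]
It follows that
\begin{equation}\label{eq-psi}
\Re\Psi\ge\tfrac12X^2-(Y-1)^2(Y+2)\quad\text{on }\Gamma\cap\{Y\le\tfrac32\}.
\end{equation}

Define
\[\chi=\vartheta(1-L(Y-1))\,\vartheta(5-X^2),\qquad f=e^{-L\Psi}\,\dbar\chi.\]
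On $\Gamma\cap\supp\chi$ the numbers $Y$ and $\Re P_2$ are bounded, and therefore so are all the $x_l+iy_l$. Thus $f$, extended by zero, is a $\dbar$-closed form on $\Omega$.

On $\Gamma\cap\supp d\chi$ we have either $|Y-1|\le1/L$, or $X^2\ge4$ and $0\le Y\le1$. In both cases \eqref{eq-psi} gives $L\Re\Psi\ge-1$. So we can extend $f$ to $\cx^n$ by multiplying its formula by $\vartheta(2+L\Re\Psi)$, by a fixed cutoff in $(P_1,P_2,P_3)$, and by a fixed cutoff in the chart. Only $P_1,P_2,P_3$ occur, and $\chi$ involves only $P_1,P_2$. Hence
\[\|f\|_{\mathcal C^r(\Gamma)}\le CL^{r+1}\lambda^{-3r-2}.\]

Let $u$ be a solution with the same bound in $\mathcal C^k(\Gamma)$, and put
\[v=\sum_{j=0}^{k-1}\frac{(-P_n)^j}{j!}\,\frac{\partial^ju}{\partial P_n^j}.\]
This function is $\mathcal C^1$ in the chart. Since $n\ge4$, the form $f$ does not depend on $P_n$. So the derivatives $\partial^ju/\partial P_n^j$ with $j\ge1$ are holomorphic in $\Omega$, and $\dbar v=f$ on $\Gamma$. The sum for $\partial v/\partial P_n$ telescopes to $(-P_n)^{k-1}(\partial^ku/\partial P_n^k)/(k-1)!$. Therefore, at points of $\Gamma$ where the $P_j$ are bounded,
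\begin{equation}\label{eq-v}
|v|\le CL^{r+1}\lambda^{-3r-2},\qquad|\partial v/\partial P_n|\le CL^{r+1}\lambda^{nk-3r-2}.
\end{equation}

\subsection{The test form}
The Vandermonde determinant shows that real tuples $t'$ near $t=(t_1,\dots,t_{n-1})$ are smoothly parametrized by $\xi_j=\sum_l(t_l'^{\,j}-t_l^j)$, $1\le j<n$. For small fixed $\eta>0$, let $S\subset\Gamma$ be the $n$-dimensional chain of points whose rescaled roots are $(iy,t')$, with $|y-1|\le\eta$ and $|\xi|\le\eta$. On $S$,
\[Y=y,\qquad X^2<4,\qquad P_j-P_j^0=\xi_j+(iy)^j-i^j\quad(j<n).\]

For a small fixed $\beta>0$, consider the closed form
\[\omega=W\,dP_1\wedge\dots\wedge dP_{n-1},\qquad W=\exp\Bigl(-L\Bigl[i(P_3+3P_1)+2+\beta\sum_{j<n}(P_j-P_j^0)^2\Bigr]\Bigr).\]
On $S$, the real part of $i(P_3+3P_1)+2$ is $(y-1)^2(y+2)$. The real part of the sum is at least $\frac12|\xi|^2-C(y-1)^2$. So for small $\beta$ we have $|W|\le1$ on $S$, and $|W|\le e^{-cL}$ on its boundary $\mathsf bS$. Stokes' theorem and \eqref{eq-v} give
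\begin{equation}\label{eq-upper}
\Bigl|\int_Sf\wedge\omega\Bigr|=\Bigl|\int_{\mathsf bS}v\,\omega-\int_S\frac{\partial v}{\partial P_n}\,dP_n\wedge\omega\Bigr|\le CL^{r+1}\lambda^{-3r-2}\bigl(e^{-cL}+\lambda^{nk}\bigr).
\end{equation}

We now compute the left side directly. Since $\partial\chi$ is a combination of $dP_1$ and $dP_2$, we have $\dbar\chi\wedge\omega=d\chi\wedge\omega$. On $S$, the function $\chi$ depends only on $y$, and falls from $1$ to $0$ within $|y-1|\le1/L$. For such $y$ we have $e^{-L\Psi}W=e^{-L\mathfrak q(\xi+O(1/L))}$, where
\[\mathfrak q(\xi)=\tfrac12\xi_2^2+\beta\sum_{j<n}\xi_j^2.\]
Also $dy\wedge dP_1\wedge\dots\wedge dP_{n-1}=dy\wedge d\xi_1\wedge\dots\wedge d\xi_{n-1}$ on $S$. Rescaling $\xi$ by $\sqrt L$ and using dominated convergence, we find that
\[L^{(n-1)/2}\Bigl|\int_Sf\wedge\omega\Bigr|\longrightarrow\int_{\rl^{n-1}}e^{-\mathfrak q(\xi)}d\xi>0\qquad(\lambda\to0).\]
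Since $L=(\log\lambda)^2$, this is compatible with \eqref{eq-upper} only if $nk\le3r+2$. Hence $r\ge\nu k-\frac23$, which completes the proof.\qed

\begin{thebibliography}{99}
\bibitem{ba} B. Berndtsson and M. Andersson, \emph{Henkin--Ramirez formulas with weight factors}, Ann. Inst. Fourier (Grenoble) 32 (1982), 91--110.
\bibitem{ccgl} E. Castle, D. Chakrabarti, D. Gunderman and E. Lehet, \emph{H\"older estimates for Cauchy-type integrals and proper holomorphic mappings of symmetric products}, arXiv:1408.1138.
\bibitem{cg} D. Chakrabarti and S. Gorai, \emph{Function theory and holomorphic maps on symmetric products of planar domains}, J. Geom. Anal. 25 (2015); arXiv:1307.4607.
\bibitem{cc} J. Chaumat and A.-M. Chollet, \emph{Noyaux pour r\'esoudre l'\'equation $\dbar$ dans des classes ultradiff\'erentiables sur des compacts irr\'eguliers de $\cx^n$}, in Several Complex Variables (Stockholm, 1987/1988), Math. Notes 38, Princeton Univ. Press, 1993.
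\bibitem{cjy} L. Chen, M. Jin and Y. Yuan, \emph{Bergman projection on the symmetrized bidisk}, arXiv:2004.02785.
\bibitem{cs} S.-C. Chen and M.-C. Shaw, \emph{Partial Differential Equations in Several Complex Variables}, AMS/IP Stud. Adv. Math. 19, 2001.
\bibitem{duf} A. Dufresnoy, \emph{Sur l'op\'erateur $d''$ et les fonctions diff\'erentiables au sens de Whitney}, Ann. Inst. Fourier (Grenoble) 29 (1979), 229--238.
\bibitem{hor} L. H\"ormander, \emph{Differential equations without solutions}, Math. Ann. 140 (1960), 169--173.
\bibitem{hw} Z. Huo and B. D. Wick, \emph{$L^p$ regularity of the Bergman projection on the symmetrized polydisc}, arXiv:2303.10002.
\bibitem{lr} I. Lieb and R. M. Range, \emph{L\"osungsoperatoren f\"ur den Cauchy-Riemann-Komplex mit $\mathcal C^k$-Absch\"atzungen}, Math. Ann. 253 (1980), 145--164.
\bibitem{yuan} Y. Yuan, \emph{Uniform estimates of the Cauchy--Riemann equation on product domains}, arXiv:2207.02592.
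\bibitem{zhang} Y. Zhang, \emph{Sobolev regularity of the canonical solutions to $\dbar$ on product domains}, arXiv:2211.09667.
\end{thebibliography}
\end{document}
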